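\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\ev}{\mathfrak g_{\bar0}}
\newcommand{\od}{\mathfrak g_{\bar1}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ch}{ch}

\begin{document}

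\title[Irreducible representations of finite W-superalgebras]{On irreducible representations of finite W-superalgebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite dimensional restricted Lie superalgebra in odd characteristic has exactly as many irreducible representations with a given $p$-character as its even part. For basic Lie superalgebras, including the orthosymplectic and exceptional ones, we determine the blocks of all reduced enveloping superalgebras and, for $p$ above the Coxeter number, the number of irreducible representations in each block. This gives super versions of Humphreys' block conjecture and of Lusztig's count by Springer fibres. As an application in characteristic zero, we compare the finite dimensional simple modules of a finite W-superalgebra with those of the W-algebra of the even part, without a type I assumption.
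\end{abstract}
\maketitle

\section{Introduction}

{\let\thefootnote\relax
\footnotetext{Keywords: W-superalgebras, restricted Lie superalgebras, blocks, Springer fibres}
\footnotetext{MSC: 17B10, 17B35, 17B50}}

Finite W-superalgebras entered representation theory through positive characteristic. Following Premet \cite{Pr1}, Wang and Zhao \cite{WZ} showed that the reduced enveloping superalgebra of a basic Lie superalgebra at a nilpotent $p$-character is a matrix algebra over a finite dimensional W-superalgebra. The two algebras therefore have the same blocks and the same number of simple modules.

For reductive Lie algebras both invariants are known. Brown and Gordon \cite{BG} proved Humphreys' conjecture that blocks correspond to Weyl group orbits of weights. Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} proved Lusztig's conjecture that the number of simple modules in a regular block is the dimension of the cohomology of a Springer fibre.

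Much less is known for Lie superalgebras. Wang and Zhao \cite{WZ} worked out $\mathfrak{osp}(1|2)$. Kujawa \cite{Ku} proved a linkage principle for $GL(m|n)$. In type I the Kac functor relates simple modules to those of the even part, and Zhao \cite{Zh1} used it to compare typical blocks. He also found a semisimplicity criterion \cite{Zh2}. Other algebras have been treated individually; see \cite{Re} for a recent example. To our knowledge, neither the blocks nor the number of simple modules was known for general $p$-characters in type II, where no Kac functor of this kind exists.

The same obstacle appears in characteristic zero. Building on \cite{SX}, Xiao \cite{Xi} proved Premet's conjecture for finite W-superalgebras. In type I he also matched their simple modules with those of the W-algebra of the even part, descending the bijections of Letzter \cite{Le} and Chen--Mazorchuk \cite{CM}. In type A, character formulas and finite dimensionality criteria have since been obtained in \cite{CW,LP}.

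In this article we show that in odd characteristic the comparison with the even part needs no assumption on the Lie superalgebra at all. We then refine it block by block for basic Lie superalgebras, and lift it to characteristic zero.

\subsection{The number of irreducible modules}\label{sec1.1}
Let $\K$ be an algebraically closed field of characteristic $p>2$. Let $\g=\ev\oplus\od$ be a finite dimensional restricted Lie superalgebra: $\ev$ is a restricted Lie algebra and $\od$ is a restricted $\ev$-module. Write $\U$ and $\U_0$ for the enveloping algebras of $\g$ and $\ev$. The elements $\xi(x)=x^p-x^{[p]}$, $x\in\ev$, generate a central polynomial subalgebra $\mathcal Z_p$, over which $\U$ is free of finite rank. For $\chi\in\ev^*$ put
$$U_\chi(\g)=\U/(\xi(x)-\chi(x)^p\mid x\in\ev).$$

All modules are $\Z_2$-graded, and we identify a module with its parity shift. Let $\Irr_\chi(\g)$ be the set of classes of simple $U_\chi(\g)$-modules and $K_\chi(\g)=\Z[\Irr_\chi(\g)]$ the Grothendieck group. The functors $\Res$ and $\Ind=\U\otimes_{\U_0}\bullet$ are exact and preserve $p$-characters. Our first main result is the following.

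\begin{theorem}\label{thmA}
For every $\g$ and every $\chi$, the maps
$$\Res:K_\chi(\g)\to K_\chi(\ev),\qquad \Ind:K_\chi(\ev)\to K_\chi(\g)$$
become isomorphisms after tensoring with $\Z_{(p)}$. In particular
$$|\Irr_\chi(\g)|=|\Irr_\chi(\ev)|,$$
and there is a bijection $L\mapsto L_0$ between these sets such that the multiplicity $[\Res L:L_0]$ is prime to $p$.
\end{theorem}

For example, the queer and periplectic Lie superalgebras with even part $\mathfrak{gl}_n$ both have exactly $|\Irr_\chi(\mathfrak{gl}_n)|$ simple modules with $p$-character $\chi$. The theorem applies equally to restricted superalgebras of Cartan type and to those peculiar to characteristics $3$ and $5$.

\subsection{Blocks of basic Lie superalgebras and W-superalgebras}\label{sec1.2}
Now let $\g$ be one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;a),\quad G(3),\quad F(4),$$
with $p>3$ in the last two cases. Let $G_0$ be, respectively, $GL_m\times GL_n$, $SO_m\times Sp_{2n}$, $SL_2^3$, $SL_2\times G_2$ or $SL_2\times Spin_7$. It acts on $\g$, and $\ev=\operatorname{Lie}G_0$. Fix a nondegenerate even invariant form $(\bullet,\bullet)$ on $\g$.

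Choose a maximal torus of $G_0$, with Lie algebra $\h$, character group $X$ and Weyl group $W$. Put $\Lambda=X/pX\subset\h^*$. Choose positive roots, and let $\bb=\h\oplus\n\subset\g$ and $B\subset G_0$ be the corresponding Borel subalgebra and subgroup. The half sums $\rho_0,\rho_1$ of the even and odd positive roots lie in $\Lambda$, since $p$ is odd. Set $\rho=\rho_0-\rho_1$.

After conjugating $\chi$, we may assume $\chi(\n_{\bar0})=0$. The set
$$\Lambda_\chi=\{\nu\in\h^*\mid \nu(x)^p-\nu(x^{[p]})=\chi(x)^p\text{ for all }x\in\h\}$$
is a coset of $\Lambda$. For $\nu\in\Lambda_\chi$ we have the baby Verma module
$$Z_\chi(\nu)=U_\chi(\g)\otimes_{U_\chi(\bb)}\K_{\nu-\rho}.$$
\emph{Linkage} is the equivalence relation on $W\Lambda_\chi$ generated by
$$\nu\sim w\nu\quad(w\in W),\qquad \nu\sim\nu+\gamma\quad(\gamma\text{ an isotropic root},\ (\nu,\gamma)=0).$$

\begin{theorem}\label{thmB}
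Each $Z_\chi(\nu)$ lies in a single block of $U_\chi(\g)$, and this gives a bijection between linkage classes and blocks. The block of the class $\C$ has dimension
$$|\C\cap\Lambda_\chi|\cdot p^{\dim\ev-\dim\h}\,2^{\dim\od}.$$
\end{theorem}

Write $\Irr_\chi(\g)_\C$ for the set of simple modules in the block $\C$. Write $\Irr_\chi(\ev)_\nu$ for the set of simple $U_\chi(\ev)$-modules on which $\U_0^{G_0}$ acts as on the Verma module of highest weight $\nu-\rho_0$. These sets, for $\nu\in W\Lambda_\chi/W$, partition $\Irr_\chi(\ev)$.

\begin{theorem}\label{thmC}
Assume that $p$ exceeds the Coxeter numbers of the simple factors of $G_0$. Then for every $\chi$ and every linkage class $\C$,
$$|\Irr_\chi(\g)_\C|=\sum_{\nu\in\C/W}|\Irr_\chi(\ev)_\nu|.$$
Moreover, $\Irr_\chi(\g)_\C$ and $\bigsqcup_{\nu\in\C/W}\Irr_\chi(\ev)_\nu$ give isomorphic rational permutation representations of the stabilizer of $\chi$ in $G_0$.
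\end{theorem}

Suppose that $\chi$ is nilpotent. By \cite{BMR}, the summand attached to a regular $\nu$ is $\dim H^*(\mathcal B_\chi)$, where $\mathcal B_\chi$ is the Springer fibre. By \cite{BMR2}, a singular $\nu$ contributes the rank of the Grothendieck group of coherent sheaves on the corresponding parabolic Springer fibre. Through the Morita equivalence of \cite{WZ}, Theorems \ref{thmB} and \ref{thmC} thus give the blocks of the modular finite W-superalgebras and the number of simple modules in each, atypical blocks included.

\subsection{Finite dimensional representations in characteristic zero}\label{sec1.3}
Let $\g$ be a complex basic Lie superalgebra and $e\in\ev$ a nilpotent element. Let $\W$ and $\W_0$ be the finite W-algebras of $(\g,e)$ and $(\ev,e)$. The extended W-superalgebra $\tilde\W$ of \cite{SX,Xi} contains $\W_0$ and is the tensor product of $\W$ with a Clifford algebra. So we may identify the sets $\Irr^{\rm fin}(\tilde\W)$ and $\Irr^{\rm fin}(\W)$ of finite dimensional simple modules. Restriction and induction act on finite dimensional modules; see \S\ref{sec5}.

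\begin{theorem}\label{thmD}
The maps $\Res$ and $\Ind$ between the Grothendieck groups of finite dimensional $\tilde\W$-modules and $\W_0$-modules are both injective. There is a bijection $M\mapsto M_0$ from $\Irr^{\rm fin}(\tilde\W)$ onto $\Irr^{\rm fin}(\W_0)$ such that, for each $M$, either $M_0$ is a composition factor of $\Res M$ or $M$ is a composition factor of $\Ind M_0$.
\end{theorem}

In summary, the proofs rest on three observations.
\begin{itemize}
\item[(1)] Tensoring with a restricted module of dimension prime to $p$ is invertible on Grothendieck groups modulo $p$. Both $\Res\Ind$ and $\Ind\Res$ are operators of this kind.
\item[(2)] In a smooth family of $p$-characters, blocks are determined in codimension one. There the quadratic Casimir element and subalgebras of rank one suffice.
\item[(3)] The operator $\bigwedge\od\otimes\bullet$ has a rational square root. It carries the central characters of $\ev$ to the blocks of $\g$.
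\end{itemize}

Finally, we point out two limitations. The bijections in Theorems \ref{thmA} and \ref{thmD} are not canonical, unlike the one given by the Kac functor in type I. We also do not determine the dimensions of the individual simple modules.

\section{A comparison theorem for restricted Lie superalgebras}

We keep the notation of \S\ref{sec1.1}. Tensor product makes $K_0(\g)$, the Grothendieck group of restricted modules, into a ring, and makes $K_\chi(\g)$ into a module over it. The symbol $\dim$ always means total dimension.

\subsection{Tensor powers}
The next lemma uses the Tate construction for a cyclic group of order $p$, which also underlies the Frobenius functor of \cite{Os}.

\begin{lemma}\label{frob}
For every finite dimensional restricted $\g$-module $V$,
$$[V]^p\equiv\dim V\pmod{pK_0(\g)}.$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the cyclic permutation of $V^{\otimes p}$, with the usual signs. It commutes with $\g$. Put $t=\sigma-1$, so that $t^p=0$ and $t^{p-1}=1+\sigma+\dots+\sigma^{p-1}$.

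Choose a homogeneous basis $\{v_i\}$ of $V$. Each $v_i^{\otimes p}$ is fixed by $\sigma$, because $p-1$ is even. The other tensor monomials span a free $\K[t]/(t^p)$-module. Hence $t$ has Jordan blocks of sizes $1$ and $p$ only, and
$$V'=\ker t/\operatorname{im}t^{p-1}$$
has the classes of the $v_i^{\otimes p}$ as a basis. Each $\operatorname{im}t^j/\operatorname{im}t^{j+1}$, $1\le j\le p-1$, is isomorphic to $\operatorname{im}t^{p-1}$ as a $\g$-module. Since $V^{\otimes p}/\ker t\cong\operatorname{im}t$, we obtain
$$[V^{\otimes p}]=[V']+p\,[\operatorname{im}t^{p-1}].$$

An element $x\in\g$ acts on $V^{\otimes p}$ as $\sum_j\sigma^jx_1\sigma^{-j}$, where $x_1$ is its action on the first factor. Therefore $x\cdot v_i^{\otimes p}=t^{p-1}(x_1v_i^{\otimes p})$. So $\g$ acts trivially on $V'$, and $[V']=\dim V$.
\end{proof}

\subsection{Proof of main result Theorem \ref{thmA}}
Suppose that $p\nmid\dim V$. By Lemma \ref{frob}, multiplication by $[V]$ is invertible on $K_\chi(\g)/p$. As $K_\chi(\g)$ is free of finite rank, it is invertible on $K_\chi(\g)\otimes\Z_{(p)}$. The same holds for $\ev$.

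For a $U_\chi(\ev)$-module $N$, filter $\Ind N$ by the number of odd factors in $\U$. The PBW theorem gives
\begin{equation}\label{resind}
[\Res\Ind N]=[\textstyle\bigwedge\od]\cdot[N].
\end{equation}
For a $U_\chi(\g)$-module $M$, the tensor identity gives
$$[\Ind\Res M]=[\Ind\K]\cdot[M].$$
The $\ev$-module $\bigwedge\od$ and the $\g$-module $\Ind\K$ are restricted, and both have dimension $2^{\dim\od}$. Thus $\Res\Ind$ and $\Ind\Res$ are invertible over $\Z_{(p)}$, and so are $\Res$ and $\Ind$.

In particular the matrix $([\Res L:L_0])$ is square, with determinant prime to $p$. Some term in the expansion of this determinant is prime to $p$, and its permutation is the required bijection. \hfill$\Box$

\section{A super version of Humphreys' conjecture}

In this section and the next, we use the notation of \S\ref{sec1.2}. Inspection of the root systems shows that roots have nonzero images in $\h^*$, and that non-proportional roots have non-proportional images.

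Call a root $\beta$ \emph{integral at $\chi$} if $(\nu,\beta)=0$ for some $\nu\in\Lambda_\chi$. For non-isotropic $\beta$, this means that $2(\nu,\beta)/(\beta,\beta)\in\F_p$ for all $\nu\in\Lambda_\chi$. Equivalently, $\chi$ vanishes on the coroot of $\beta$.

Say that $\nu,\nu'\in\Lambda_\chi$ are \emph{$\beta$-linked} if
\begin{equation}\label{link}
\nu-\nu'\in\F_p\beta\quad\text{and}\quad(\nu+\nu',\beta)=0.
\end{equation}
For non-isotropic $\beta$ this says that $\beta$ is integral and $\nu'=s_\beta\nu$. For isotropic $\beta$ it says that $(\nu,\beta)=0$ and $\nu'\in\nu+\F_p\beta$.

These relations generate the restriction of linkage to $\Lambda_\chi$. Indeed, in a chain of linkages all Weyl group elements can be moved to the end. An element of $W$ which preserves $\Lambda_\chi$ fixes $\chi|_\h$. It is therefore a product of reflections in integral roots, by \cite{St}, since $p$ is not a torsion prime for $G_0$.

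\subsection{Changing the Borel subalgebra}
Positive systems correspond to the chambers of the real hyperplane arrangement of all roots. Crossing a wall changes the sign of one positive root $\beta$ which is not twice a root, together with $2\beta$ if that is a root. Denote the data on the other side of the wall by $\bb',\n',\rho'$ and $Z'_\chi(\nu)$.

\begin{lemma}\label{rankone}
Let $\chi(\n_{\bar0})=0$ and $\nu\in\Lambda_\chi$.
\begin{itemize}
\item[(1)] If $\beta$ is not integral at $\chi$ and $\chi(\n'_{\bar0})=0$, then $Z_\chi(\nu)\cong Z'_\chi(\nu)$.
\item[(2)] If $\beta$ is isotropic and $(\nu,\beta)=0$, there is a nonzero homomorphism $Z_\chi(\nu-\beta)\to Z_\chi(\nu)$. If $\beta$ is non-isotropic and integral, there is a nonzero homomorphism $Z_\chi(s_\beta\nu)\to Z_\chi(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction from $\bb+\bb'$, it suffices to consider the subalgebra generated by $\h$ and root vectors $E,F$ for $\beta,-\beta$. Its baby Verma module has a basis $F^jv$, $0\le j<r$. Here $r=2$ if $\beta$ is isotropic, $r=p$ if $\beta$ is even, and $r=2p$ otherwise.

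We have $(\rho,\beta)=(\beta,\beta)/2$. For non-isotropic $\beta$ put $c=2(\nu,\beta)/(\beta,\beta)$. Then $EF^jv=a_jF^{j-1}v$, where, up to nonzero constants,
$$a_j=\begin{cases}(\nu,\beta)&\text{if }r=2,\\ j(c-j)&\text{if }r=p,\\ j&\text{if }r=2p\text{ and $j$ is even},\\ c-j&\text{if }r=2p\text{ and $j$ is odd}.\end{cases}$$

In (1), all $a_j$ with $0<j<r$ are nonzero, and $F^rv=0$. So $F^{r-1}v$ is a generator killed by $F$. Its weight is $\nu-\rho'$, and the claim follows by comparing dimensions.

In (2), take $j=1$ if $r=2$. Otherwise take $j\equiv c\pmod p$ with $0\le j<r$, and with $j$ odd if $r=2p$. Then $F^jv$ is a highest weight vector of the required weight.
\end{proof}

We will also use the following normalization. Identify $\chi$ with an element of $\bb_{\bar0}$ by means of the form, and take its Jordan decomposition in $\bb_{\bar0}$. This shows that conjugation by the unipotent radical of $B$ makes $\chi$ vanish on all non-integral even root vectors. Such a conjugation changes neither $\chi|_\h$ nor the labels of the baby Verma modules.

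The next lemma is a form of the semisimplicity criterion of \cite{Zh2}, and the proof follows Zhao's use of odd reflections.

\begin{lemma}\label{generic}
If no root is integral at $\chi$, then
$$U_\chi(\g)\cong\prod_{\nu\in\Lambda_\chi}\End_\K Z_\chi(\nu).$$
\end{lemma}

\begin{proof}
We may assume that $\chi$ vanishes on all even root vectors. By Lemma \ref{rankone}(1), $Z_\chi(\nu)$ is also a baby Verma module for the opposite Borel subalgebra $\h\oplus\n^-$. So it is generated by an $\n^-$-invariant vector.

On the other hand, $Z_\chi(\nu)$ is free of rank one over the restricted enveloping algebra of $\n^-$, which is local and Frobenius. Its $\n^-$-invariants thus form a line, contained in every nonzero submodule. Hence $Z_\chi(\nu)$ is simple even as an ungraded module, and the weight of this line determines $\nu$. Finally, $p^{\dim\h}(\dim Z_\chi(\nu))^2=\dim U_\chi(\g)$.
\end{proof}

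\subsection{Proof of Theorem \ref{thmB}}
We vary $\chi$ and use the principle that blocks of a flat family are governed by divisors; compare \cite{Th}.

Let $\mathcal O$ be the tensor product of $S(\h)$ and the polynomial algebra generated by $\xi(\n^-_{\bar0})$. Map $\mathcal Z_p$ to $\mathcal O$ by killing $\xi(\n_{\bar0})$ and including the other generators. Put $\mathcal A=\U\otimes_{\mathcal Z_p}\mathcal O$, a free $\mathcal O$-module of finite rank. The closed points of the affine space $\Spec\mathcal O$ are the pairs $(\chi,\nu)$ with $\chi(\n_{\bar0})=0$ and $\nu\in\Lambda_\chi$. The fibre of $\mathcal A$ at such a point is $U_\chi(\g)$.

For $\mu\in\Lambda$, the modules $Z_\chi(\nu+\mu)$ are the fibres of an $\mathcal O$-free $\mathcal A$-module $\mathbf Z_\mu$. By Lemma \ref{generic}, the map
$$\mathcal A\to\prod_{\mu\in\Lambda}\End_{\mathcal O}\mathbf Z_\mu$$
is an isomorphism away from the finitely many hyperplanes
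\begin{equation}\label{hyp}
(\nu+\mu,\beta)=0,\qquad \mu\in\Lambda,\ \beta\text{ a root}.
\end{equation}
So the central idempotents of the generic fibre are elements $e_\Gamma$ indexed by the subsets $\Gamma\subset\Lambda$. They are even, and they are regular away from \eqref{hyp}.

\emph{Step 1: blocks at a closed point $y$.} A central idempotent of the fibre at $y$ lifts to an idempotent over the completed local ring $\hat{\mathcal O}_y$. The lift is central by Nakayama's lemma. As $\hat{\mathcal O}_y$ is a domain, the lift is some $e_\Gamma$, which is then regular at $y$ by faithful flatness. Conversely, every $e_\Gamma$ which is regular at $y$ specializes to a central idempotent.

Thus the blocks at $y=(\chi,\nu)$ correspond to the minimal nonempty $\Gamma$ for which $e_\Gamma$ is regular at $y$. These sets partition $\Lambda$. The block of $\Gamma$ contains exactly those $Z_\chi(\nu+\mu)$ with $\mu\in\Gamma$, and it has dimension $|\Gamma|(\dim Z_\chi(\nu))^2$.

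\emph{Step 2: a general point of a hyperplane.} Let $H$ be a hyperplane \eqref{hyp}, where we take $\beta$ positive and not twice a root. Let $(\chi,\nu)$ be a general point of $H$. Only roots proportional to $\beta$ are integral at $\chi$. We claim that, for $\mu\ne\mu'$, the modules $Z_\chi(\nu+\mu)$ and $Z_\chi(\nu+\mu')$ lie in the same block if and only if $\nu+\mu$ and $\nu+\mu'$ are $\beta$-linked.

The quadratic Casimir element acts on $Z_\chi(\nu)$ by $(\nu,\nu)-(\rho,\rho)$. So if the two modules lie in one block, then
$$(\mu-\mu',\,2\nu+\mu+\mu')=0.$$
Since the point is general, this holds on all of $H$. Hence $\mu-\mu'$ is a nonzero multiple of $\beta$, necessarily by an element of $\F_p$, and \eqref{link} follows.

For the converse, normalize $\chi$ to vanish on all even root vectors except possibly the one for $-\beta$ or $-2\beta$. Follow a generic segment from the chamber of $\bb$ to a generic point of the hyperplane of $\beta$ in the real root arrangement. This gives a chain of positive systems, all containing $\beta$, such that $\beta$ is a wall of the last one. The $p$-character $\chi$ vanishes on the even part of each of their nilradicals. By Lemma \ref{rankone}(1), the baby Verma modules do not change along the chain. Lemma \ref{rankone}(2), applied repeatedly if $\beta$ is isotropic, now proves the claim.

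\emph{Step 3: an arbitrary point $y=(\chi,\nu)$.} The ring $\mathcal O$ is normal and $\mathcal A$ is free. So $e_\Gamma$ is regular at $y$ if and only if it is regular at a general point of each hyperplane \eqref{hyp} through $y$.

For fixed $\mu,\mu'$ and $\beta$, condition \eqref{link} on $\nu+\mu$ and $\nu+\mu'$ depends only on $(\nu,\beta)$. If it holds, then $\beta$ is integral, so that $y$ lies on a hyperplane \eqref{hyp} for $\beta$. By Steps 1 and 2, $e_\Gamma$ is therefore regular at $y$ exactly when $\nu+\Gamma$ is closed under $\beta$-linking for all $\beta$. This identifies the blocks with the linkage classes. The dimension formula follows from Step 1. \hfill$\Box$

\subsection{Invariant central elements}
Let $\mathcal Z$ be the even part of the center of $\U$. An element $z\in\mathcal Z^{G_0}$ has weight zero in $X$, so it lies in $S(\h)+\U\n$. Hence there is a polynomial $\bar z$ on $\h^*$ such that $z$ acts by $\bar z(\nu)$ on every highest weight vector of weight $\nu-\rho$.

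\begin{prop}\label{center}
The polynomials $\bar z$, $z\in\mathcal Z^{G_0}$, are $W$-invariant and separate the linkage classes in $W\Lambda_\chi$. Thus a simple $U_\chi(\g)$-module on which every $z$ acts by $\bar z(\nu)$, where $\nu\in W\Lambda_\chi$, belongs to the block of $\nu$.
\end{prop}

\begin{proof}
The statement on linkage classes depends only on $\chi|_\h$. So we may assume that $\chi$ vanishes on all even root vectors.

Let $\nu$ be generic and $w\in W$. The twist of the baby Verma module with label $\nu$ by a representative of $w$ is a baby Verma module for $w\bb$ with label $w\nu$. By Lemma \ref{rankone}(1), it is also one for $\bb$ with label $w\nu$. Hence $\bar z$ is $W$-invariant.

The algebra $\mathcal Z$ is finite over $\mathcal Z_p$. The block idempotents of $U_\chi(\g)$ lift to central idempotents in the completion of $\U$ at $\chi$, and so to the completion of $\mathcal Z$. Distinct blocks therefore give distinct points of $\Spec\mathcal Z$ over $\chi$.

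The $G_0$-orbits of these points are closed, because the orbit of the semisimple element $\chi$ is closed and $\Spec\mathcal Z\to\Spec\mathcal Z_p$ is finite. They are disjoint, because the stabilizer of $\chi$ is connected \cite{St}. Invariants of a reductive group separate disjoint closed orbits, so Theorem \ref{thmB} finishes the proof.
\end{proof}

\section{Counting formula}

Assume now that $p$ exceeds the Coxeter numbers of the simple factors of $G_0$. The ring $\Z[X]^W$ is the Grothendieck ring of finite dimensional $G_0$-modules, and it acts on $K_\chi(\ev)$ by tensor product.

\subsection{Recall: equivariant modules and localization}
Let $H$ be $B$ or $G_0$. By an \emph{$H$-equivariant $\U$-module} we mean a $\U$-module with a rational action of $H$ for which the action map is equivariant. No condition is imposed on the differential $d$ of the $H$-action. If $H=G_0$, the formula
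$$v\cdot x=xv-d(x)v,\qquad x\in\ev,$$
makes such a module a $(\U,\U_0)$-bimodule. Its left and right $\mathcal Z_p$-actions agree, since $d$ is a restricted representation.

Let $Y$ be a finitely generated $B$-equivariant $\U$-module. By the tensor identity \cite[I.4.8]{Ja},
$$\mathcal H^i(Y)=R^i\!\Ind_B^{G_0}Y$$
is a $G_0$-equivariant $\U$-module. It is the cohomology of a coherent sheaf on $G_0/B\times\Spec\mathcal Z_p$, so it is finite over $\mathcal Z_p$. Thus, for $N\in\Irr_\chi(\ev)$, the spaces $\Tor_j^{\U_0}(\mathcal H^i(Y),N)$ are finite dimensional $U_\chi(\g)$-modules. They vanish when $i$ or $j$ is large.

Suppose also that $S(\h)$ acts on $Y$ by equivariant endomorphisms. Taking generalized eigenspaces for $\lambda\in\h^*$, define
$$\langle Y,N\rangle_\lambda=\sum_{i,j}(-1)^{i+j}\big[\Tor_j^{\U_0}(\mathcal H^i(Y),N)_\lambda\big]\in K_\chi(\g).$$
This class is additive on short exact sequences compatible with $S(\h)$. The same construction applies to $\ev$, and it commutes with $\Res$.

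For $\mu\in X$ put
$$Y(\mu)=\U\otimes_{U(\bb)}(\K_\mu\otimes S(\h)),\qquad Y_0(\mu)=\U_0\otimes_{U(\bb_{\bar0})}(\K_\mu\otimes S(\h)).$$
On $\K_\mu\otimes S(\h)$, the nilradical acts by zero, $x\in\h$ acts as multiplication by $\mu(x)+x$, and $B$ acts through $\mu$. The group $B$ acts on the first factors by conjugation, and $S(\h)$ acts by multiplication on the last.

We need one fact from localization theory, the computation of the cohomology of the sheaf $\tilde{\mathcal D}$ in \cite[Proposition 3.4.1]{BMR}. In the present notation it reads
\begin{equation}\label{bmr}
\mathcal H^0(Y_0(0))\cong\U_0\otimes_{\U_0^{G_0}}S(\h),\qquad \mathcal H^i(Y_0(0))=0\quad(i>0).
\end{equation}
Here $S(\h)$ is free over $\U_0^{G_0}$ through the Harish-Chandra map.

\subsection{Two linear maps}
Fix $\nu\in W\Lambda_\chi$ and $N\in\Irr_\chi(\ev)_\nu$, and put $\lambda=\nu-\rho_0$. Define linear maps
\begin{align*}
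\pi:\Q[X]&\to K_\chi(\g)\otimes\Q,& e^\mu&\mapsto\langle Y(\mu),N\rangle_\lambda,\\
\pi_0:\Q[X]&\to K_\chi(\ev)\otimes\Q,& e^\mu&\mapsto\langle Y_0(\mu),N\rangle_\lambda.
\end{align*}
Let $D=\prod_\gamma(1+e^{-\gamma})$, the product being over the positive odd roots.

\begin{lemma}\label{pi}
\begin{itemize}
\item[(1)] $\pi_0(1)$ is a positive multiple of $[N]$.
\item[(2)] The map $\pi_0$ is $\Q[X]^W$-linear.
\item[(3)] $\Res\pi(y)=\pi_0(Dy)$ for all $y\in\Q[X]$.
\item[(4)] $\pi(e^\mu)$ lies in the span of the block of $\nu+\mu-\rho_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{bmr}, $\pi_0(1)$ is the class of the $\lambda$-component of $S(\h)\otimes_{\U_0^{G_0}}N$. This proves (1).

Let $V$ be a finite dimensional $G_0$-module. With the diagonal actions of $\ev$ and $B$, the module $V\otimes Y_0(\mu)$ is filtered by the $Y_0(\mu+\mu')$, where $\mu'$ runs over the weights of $V$. Also $\mathcal H^i(V\otimes Y)=V\otimes\mathcal H^i(Y)$, and the right action of $\U_0$ involves only the second factor. Hence $\pi_0(\ch V\cdot e^\mu)=[V]\cdot\pi_0(e^\mu)$, which is (2).

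Filtering $\U$ by the number of odd factors gives a filtration of $\Res Y(\mu)$ with associated graded module
$$\U_0\otimes_{U(\bb_{\bar0})}\big(\textstyle\bigwedge(\od/\n_{\bar1})\otimes\K_\mu\otimes S(\h)\big).$$
The exterior algebra has a $B$-stable flag and has character $D$. This proves (3).

Finally, $z\in\mathcal Z^{G_0}$ acts on $Y(\mu)$ as the element $\bar z(\bullet+\mu+\rho)$ of $S(\h)$. The same then holds on $\mathcal H^i(Y(\mu))$ and on the $\Tor$ groups. Since $\lambda+\mu+\rho=\nu+\mu-\rho_1$, claim (4) follows from Proposition \ref{center}.
\end{proof}

\subsection{A square root of $\bigwedge\od$}
Lemma \ref{pi}(4) suggests taking $\mu=\rho_1$. The same shift occurs in the typical equivalences of characteristic zero; see \cite{Go}. However, $\rho_1$ need not lie in $X$, and we first have to make sense of $e^{\rho_1}$.

Let $J\subset\Q[X]$ be the ideal generated by the elements $\ch V^{(1)}-\dim V$, where $V^{(1)}$ runs over the Frobenius twists of finite dimensional $G_0$-modules. These elements span the augmentation ideal of $\Q[pX]^W$. They act by zero on $K_\chi(\ev)$, because $\ev$ acts trivially on $V^{(1)}$. By Lemma \ref{pi}(2),
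\begin{equation}\label{kill}
\pi_0(J)=0.
\end{equation}

\begin{lemma}\label{root}
There are elements $y\in\Q[X]$ and $s\in\Q[X]^W$ with the following properties.
\begin{itemize}
\item[(1)] $y$ is a combination of elements $e^\mu$ for which $\mu$ has image $\rho_1$ in $\Lambda$.
\item[(2)] $Dy\equiv s\pmod J$.
\item[(3)] $s^2$ acts on $K_\chi(\ev)\otimes\Q$ as $[\bigwedge\od]$. In particular, $s$ acts invertibly.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=\Q[X]/J$. The zeros of $J$ in $\operatorname{Hom}(X,\mathbb C^\times)$ are the points of order dividing $p$. So each $e^{p\mu}$ is unipotent in $R$. It has a unique unipotent inverse square root, given by a terminating binomial series in $e^{p\mu}-1$. For $\mu\in X$ define
$$r(\mu)=e^{\frac{p+1}2\mu}\,(e^{p\mu})^{-1/2}\in R.$$
Then $r:X\to R^\times$ is a $W$-equivariant homomorphism, and $r(\mu)^2=e^\mu$.

In the products below, $\gamma$ runs over the positive odd roots. The definition of $r$ provides a lift $y$ of $\prod_\gamma r(\gamma)$ satisfying (1). In $R$ we have
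$$Dy=\prod_\gamma\big(r(\gamma)+r(-\gamma)\big).$$
This element is $W$-invariant, as $W$ permutes the pairs $\pm\gamma$. By averaging it has a $W$-invariant lift $s$, which gives (2).

The square of $s$ in $R$ is $\prod_\gamma(1+e^\gamma)(1+e^{-\gamma})=\ch\bigwedge\od$. By averaging again, $s^2-\ch\bigwedge\od$ lies in the ideal of $\Q[X]^W$ generated by the elements $\ch V^{(1)}-\dim V$. So it acts by zero. Invertibility follows from \eqref{resind} and Theorem \ref{thmA}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
By Theorem \ref{thmA} and Lemma \ref{root}(3), the map
$$\Phi=\Res^{-1}\circ\, s:\ K_\chi(\ev)\otimes\Q\longrightarrow K_\chi(\g)\otimes\Q$$
is an isomorphism. Let $N\in\Irr_\chi(\ev)_\nu$. By Lemma \ref{pi}, Lemma \ref{root}(2) and \eqref{kill},
$$\Res\pi(y)=\pi_0(Dy)=\pi_0(s)=s\cdot\pi_0(1).$$
So $\Phi([N])$ is a multiple of $\pi(y)$. By Lemmas \ref{root}(1) and \ref{pi}(4), it lies in the span of the block of $\nu$.

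Thus, for each linkage class $\C$, the isomorphism $\Phi$ maps the span of $\bigsqcup_{\nu\in\C/W}\Irr_\chi(\ev)_\nu$ into the span of $\Irr_\chi(\g)_\C$. On both sides the whole space is the direct sum of these spans. So each of these maps is bijective.

Twisting by an element of the stabilizer of $\chi$ commutes with $\Res$ and with tensoring by $G_0$-modules. Hence it commutes with $\Phi$, which proves the last assertion. \hfill$\Box$

\subsection{In the special case $\g=\mathfrak{osp}(3|2)$}
Let $\chi$ be nilpotent. Then $\Lambda_\chi=\{a\varepsilon+b\delta\mid a,b\in\F_p\}$, and $W$ changes the signs of $a$ and $b$. The weights with $a=\pm b$ form one linkage class, and every other class is a single $W$-orbit.

The atypical class consists of $\{0\}$ and $(p-1)/2$ regular orbits. For $\mathfrak{sl}_2$, a nilpotent block has one simple module, except that a regular block at the zero $p$-character has two. Let $j\in\{0,1,2\}$ be the number of simple factors of $\ev$ on which $\chi$ vanishes. Theorem \ref{thmC} shows that the atypical block has
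$$1+2^{j-1}(p-1)$$
simple modules. For $\chi=0$ this is $2p-1$, in agreement with the classification by highest weights.

\section{Finite dimensional representations in characteristic zero}\label{sec5}

We use the notation of \S\ref{sec1.3}, so that $\g$, $\U$ and $\U_0$ are now defined over $\mathbb C$. Put $\chi=(e,\bullet)$. Let $\m\subset\ev$ be Premet's subalgebra, $d=\dim\m$ and $\m_\chi=\{x-\chi(x)\mid x\in\m\}$. Then $\tilde\W=(\U/\U\m_\chi)^{\m}$.

A module is \emph{Whittaker} if $\m_\chi$ acts on it locally nilpotently. By Skryabin's equivalence, the functor $\Wh(N)=N^{\m_\chi}$ identifies Whittaker $\U_0$-modules with $\W_0$-modules, and Whittaker $\U$-modules with $\tilde\W$-modules; see the appendix to \cite{Pr1} and \cite[Theorem 3.1]{Xi}. We transport $\Res$ and $\Ind$ along these equivalences. They preserve finite dimensionality, since $\dim\Wh(V\otimes N)=\dim V\cdot\dim\Wh(N)$ for every finite dimensional $\ev$-module $V$.

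\subsection{Reduction modulo $p$}
We follow Premet's procedure \cite{Pr2}. Let $N$ be a Whittaker module over $\U_0$ or $\U$ such that $M=\Wh(N)$ is finite dimensional. Give $N$ the Kazhdan filtration generated by $M$. By Skryabin's theorem there are homogeneous elements $x_1,\dots,x_d\in\ev$ of positive Kazhdan degree, independent of $N$, such that $\operatorname{gr}N$ is free over $\mathbb C[x_1,\dots,x_d]$ on a basis of $M$.

By generic flatness, this remains true over a suitable finitely generated subring $A\subset\mathbb C$. Any finite collection of such modules, exact sequences and identities can be defined over a common $A$. Choose a homomorphism $A\to\K$, with $\K$ algebraically closed of large characteristic $p$. Then $\g_\K$ is restricted. The central elements $\xi(x_i)$ act on $\operatorname{gr}N_\K$ as $x_i^p$, so $N_\K$ is free over the polynomial algebra they generate. Put
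$$\bar N=N_\K\Big/\sum_i\xi(x_i)N_\K.$$
This operation preserves the chosen exact sequences and commutes with restriction and induction. The module $\bar N$ has dimension $p^d\dim M$. It contains $M_\K$ and is generated by it.

\begin{lemma}\label{reduce}
Let $N_1,\dots,N_r$ be pairwise non-isomorphic simple Whittaker modules, all over $\U$ or all over $\U_0$, with $\dim\Wh(N_i)<\infty$. For $A$ large enough, the modules $\bar N_i$ are simple and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
We treat $\U$; the case of $\U_0$ is the same. Put $M_i=\Wh(N_i)$.

Each $\bar N_i$ is a module over $U_\chi(\m_\K)$, a local Frobenius algebra of dimension $p^d$. Its $\g_{\bar0,\K}$-composition factors have $p$-characters in $\chi+\m_\K^\perp$. All modules with such $p$-characters are free over $U_\chi(\m_\K)$, by \cite[\S2]{Pr2}. Hence $\dim\Wh(\bar N_i)=\dim M_i$, and so $\Wh(\bar N_i)=M_{i,\K}$.

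By the density theorem, the image of $\tilde\W$ in $\bigoplus_i\End M_i$ is a direct sum of matrix or queer superalgebras, one for each $i$. Choose homogeneous elements $u\in\U$, with $\m_\chi u\subset\U\m_\chi$, which represent the standard bases of these summands. Enlarge $A$ so that the elements $u$, these inclusions and their actions on the $M_i$ are defined over $A$.

The elements $u$ then act naturally on the Whittaker vectors of all $\g_\K$-modules. For this action the $M_{i,\K}$ are simple and pairwise non-isomorphic. A nonzero submodule of $\bar N_i$ has a nonzero Whittaker vector. It therefore contains $M_{i,\K}$, and so equals $\bar N_i$. An isomorphism $\bar N_i\cong\bar N_j$ would restrict to the Whittaker vectors, forcing $i=j$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Suppose that $\sum_ia_i[\Res M_i]=0$, where the $M_i=\Wh(N_i)$ are distinct elements of $\Irr^{\rm fin}(\tilde\W)$. Choose $A$ as in Lemma \ref{reduce}, and so that it also carries composition series of the $\Res N_i$ and the isomorphisms between their factors. Reduction gives
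$$\sum_ia_i[\Res\bar N_i]=0.$$
The $\bar N_i$ are distinct simple $\g_\K$-modules, and each has a $p$-character. Theorem \ref{thmA}, applied to each of these $p$-characters, shows that all $a_i$ vanish. Thus $\Res$ is injective. The same argument, starting from simple $\W_0$-modules, shows that $\Ind$ is injective.

It follows that the restrictions of any $r$ distinct simple modules have at least $r$ distinct composition factors between them. Each restriction has only finitely many. By Hall's marriage theorem for families of finite sets, there is an injection $\Irr^{\rm fin}(\tilde\W)\to\Irr^{\rm fin}(\W_0)$ sending $M$ to a composition factor of $\Res M$. Likewise there is an injection in the other direction sending $M_0$ to a composition factor of $\Ind M_0$. The Cantor--Bernstein construction gives a bijection in which every matched pair comes from one of these two injections. \hfill$\Box$

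\end{document}
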